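\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\varepsilon}
\newcommand{\q}{\mathrm q}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\KM}{K^{\mathrm M}}
\newenvironment{thm}[1]{\par\medskip\noindent\textsf{#1.}\slshape}{\par\medskip}
\newenvironment{rem}[1]{\par\medskip\noindent\textsf{#1}}{\par\medskip}
\newcommand{\pr}{\noindent\textit{Proof}: }

\begin{document}
\title[Koszul duality and curves over local fields]
{Koszul Duality and Galois Cohomology of Curves over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $l$ be a prime, $G$ a pro-$l$-group, and $H=H^*(G,\F_l)$.
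Denote by $\q H$ the quadratic algebra with generators $H^1$ and relations
$\ker(H^1\otimes H^1\to H^2)$.
Positselski and Vishik~\cite{PV} proved that the map $\q H\to H$ is an
isomorphism if it is surjective in degree~$2$, injective in degree~$3$,
and $\q H$ is Koszul.
For the maximal pro-$l$ Galois group of a field containing a primitive
$l$-th root of unity, the first two assumptions now follow from the norm
residue theorem of Rost and Voevodsky~\cite{Voe}.
The third one remains a conjecture.
In this paper we determine how much of the third assumption is needed in
each degree, and we remove it for a new class of fields.

Koszulity of $A$ means that the homology $H_{ij}(A)$ vanishes on all the
diagonals $j-i=1,2,\dots$\,.
It turns out that the first diagonal suffices to compute the graded group
algebra, and that each diagonal accounts for one degree of cohomology.
Below $\F_l(G)$ is the coalgebra of locally constant functions on~$G$,
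and $N$ is its augmentation filtration.

\begin{thm}{Theorem 1}
Let $G$ be a pro-$l$-group and $s\ge1$. Suppose that
\begin{enumerate}
\item[(1)] the map $\q H\to H$ is surjective in degree $2$;
\item[(2)] it is injective in degree $3$;
\item[(3$_s$)] $H_{ij}(\q H)=0$ for $0<j-i\le s$.
\end{enumerate}
Then $\gr_N\F_l(G)$ is the quadratic dual of $\q H$, and the map $\q H\to H$
is bijective in degrees $\le s+2$ and injective in degree $s+3$.
For every $s$ there is a finitely presented $G$ satisfying these
assumptions for which $H^{s+3}$ is infinite-dimensional.
\end{thm}

The theorem of~\cite{PV} is the case $s=\infty$.
The proof uses their spectral sequence together with a partial form of
Koszul duality from~\cite{PP}.
Feuerpfeil~\cite{Feu} has relaxed a module Koszulity hypothesis in a
similar spirit.

Most of the work goes into the second theorem.
Call $F$ a \emph{higher local field} if there are fields
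$F_0,\dots,F_d=F$, $\,d\ge0$, such that $F_0$ is finite, separably closed
or real closed, and each $F_{i+1}$ is the fraction field of an excellent
henselian discrete valuation ring with residue field~$F_i$.
Call it \emph{tame} if $\operatorname{char}F_0\ne l$.

\begin{thm}{Theorem 2}
Let $F$ be a tame higher local field, and let $K$ be either
\begin{enumerate}
\item[(a)] an extension of $F$ of transcendence degree at most $1$, or
\item[(b)] an algebraic extension of the fraction field of a
two-dimensional excellent henselian local domain with residue field $F$.
\end{enumerate}
Suppose that $K$ contains a primitive $l$-th root of unity, and let $G$ be
its maximal pro-$l$ Galois group.
Then the algebra $H^*(G,\F_l)\simeq\KM(K)\otimes\F_l$ is Koszul, and
$\gr_N\F_l(G)$ is its quadratic dual.
\end{thm}

Thus all the conclusions of~\cite{PV} hold unconditionally for the function
field of any curve over $\Q_p$ with $p\ne l$, or over $\R((t))$, and for the
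fraction fields of $\Z_p[[t]]$, $\F_p[[x,y]]$ and $\CC[[x,y]]$, in each case
after adjoining the root of unity.

Koszulity was known for local and global fields (Positselski~\cite{Pos}),
for fields of virtual cohomological dimension at most~$1$
(P\'al and Quick~\cite{PQ}), and for Galois groups of elementary type
(Min\'a\v c, Pasini, Quadrelli and T\^an~\cite{MPQT}).
By a recent theorem of Pstr\k{a}gowski~\cite{Pst}, the last class contains
all finitely generated maximal pro-$l$ Galois groups of fields with the
root of unity.
The function field of a $p$-adic curve has cohomological dimension~$3$ and
infinitely many $l$-th power classes, so none of these results applies to it.

We do not prove the Koszulity conjecture for all fields.
In particular, our argument does not cover $\Q(t)$, $\CC(x,y)$, or $p$-adic
curves with $l=p$.

\section{Bar Construction}

\subsection{Algebras and coalgebras}
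We use the terminology of~\cite{PV}.
Graded algebras and coalgebras over a field $\kk$ are non-negatively graded
and equal to $\kk$ in degree~$0$; their components may be
infinite-dimensional.
We write $H_{ij}(A)=\Tor^A_{ij}(\kk,\kk)$ and
$H^{ij}(C)=\operatorname{Ext}^{ij}_C(\kk,\kk)$, where $j$ is the internal
degree.
The quadratic part of a graded coalgebra $C$ is denoted by $\q C$, and the
coalgebra dual to a quadratic algebra $A$ by~$A^!$.
We need three facts from \cite[Sections 2 and 3]{PV}.
\begin{enumerate}
\item[(A)] If $C$ is graded and $H^{1,j}(C)=0$ for $j>1$, then $C\to\q C$
is bijective in degrees $\le n$ iff $H^{2,j}(C)=0$ for $2<j\le n$.
\item[(B)] The diagonal $\bigoplus_iH^{ii}(C)$ is the quadratic algebra
dual to $\q C$. For a quadratic algebra $A$ one has
$\bigoplus_iH_{ii}(A)=A^!$.
\item[(C)] If $C$ is a nilpotent coalgebra, for example $\F_l(G)$, then
$H^{1,j}(\gr_NC)=0$ for $j>1$, and there is a convergent multiplicative
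spectral sequence
$$
E_1^{ij}=H^{ij}(\gr_NC)\Longrightarrow H^i(C),\qquad
d_r\colon E_r^{i,j}\to E_r^{i+1,j-r}.
$$
\end{enumerate}

\subsection{Change of rings}
For a graded $B$-module $M$, the spaces $\Tor^B(\kk,M)$ are computed by the
bar complex with terms $B_+^{\otimes i}\otimes M$.
Hence they commute with filtered inductive limits of pairs $(B,M)$.
If $B$ and $M$ carry compatible finite increasing filtrations, then
$\Tor^B_{ij}(\kk,M)$ vanishes whenever $\Tor^{\gr B}_{ij}(\kk,\gr M)$ does.

\begin{thm}{Lemma 1}
Let $B\to E$ be a homomorphism such that $\Tor^B_{ij}(\kk,E)=0$ for
$i\ne j$, $\,j\le n$.
Let $M$ be a non-negatively graded $E$-module such that
$\Tor^E_{ij}(\kk,M)=0$ for $j\ne i+a$.
Then $\Tor^B_{ij}(\kk,M)=0$ for $j\ne i+a$, $\,j\le n+a$.
\end{thm}

\pr
The $p$-th term $P_p$ of the minimal free $E$-resolution of $M$ is generated
in degree $p+a$.
Consider the spectral sequence
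$\Tor^B_q(\kk,P_p)\Rightarrow\Tor^B_{p+q}(\kk,M)$.
In an internal degree $j\le n+a$, its initial term is a sum of copies of
$\Tor^B_{q,\,j-p-a}(\kk,E)$, which vanishes unless $j=p+q+a$. \qed

\section{Koszul Duality}

\subsection{Diagonals and degrees}
The following is a case of \cite[Chapter~2, Theorem~4.1]{PP}.
We include the argument because our spaces need not be finite-dimensional.

\begin{thm}{Proposition 1}
Let $A$ be a quadratic algebra, $Q=A^!$, and $s\ge0$.
Then $H_{ij}(A)=0$ for $0<j-i\le s$ iff $H^{ij}(Q)=0$ for $i\le s+2$, $\,j>i$.
\end{thm}

\pr
Let $K$ be the Koszul complex, with differentials
$Q_p\otimes A_q\to Q_{p-1}\otimes A_{q+1}$.
We show that each condition is equivalent to the following one:
\begin{equation}\label{exact}
K\text{ is exact at }Q_p\otimes A_q\text{ for }q\le s+1,\ (p,q)\ne(0,0).
\end{equation}

Let $P$ be the minimal free resolution of the $A$-module $\kk$.
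By (B), the generators of $P_i$ of internal degree~$i$ generate a
subcomplex isomorphic to~$K$.
In positive internal degrees, $H_p(K)\simeq H_{p+1}(P/K)$.
If $A$ is Koszul, then $P=K$.
Otherwise, let $t\ge1$ be minimal with $H_{i,i+t}(A)\ne0$ for some~$i$.
The module $(P/K)_{p+1}$ lives in degrees $\ge p+1+t$, so $K$ is exact for
$q\le t$.
For the smallest such $i$, minimality of $P$ shows that the nonzero elements
of $H_{i,i+t}(A)$ are cycles in $P/K$ and are not boundaries.
So exactness fails for $q=t+1$.
Thus \eqref{exact} is equivalent to $t>s$.

Now regard $K$ as a complex of cofree comodules
$Q\to Q\otimes A_1\to Q\otimes A_2\to\dotsb$.
If \eqref{exact} holds, its terms up to $Q\otimes A_{s+2}$ begin an
injective resolution of $\kk$, so $H^i(Q)$ lies in internal degree $i$ for
$i\le s+2$.
Conversely, by (B), $K$ is the quotient of the minimal injective resolution
of $\kk$ corresponding to the diagonal cogenerators.
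If there are no other cogenerators for $i\le s+2$, the two complexes agree in
this range, which gives~\eqref{exact}. \qed

\subsection{Koszul surjections}
For graded algebras $B_1$ and $B_2$, let $B_1\sqcap B_2$ denote their fiber
product over~$\kk$.
An algebra is skew-commutative if $xy=(-1)^{|x||y|}yx$.

\begin{rem}{Definition 1.}
A surjective homomorphism of graded algebras $B\to E$ is a
\emph{Koszul surjection} if $\Tor^B_{ij}(\kk,E)=0$ for $i\ne j$.
In particular, $B$ is Koszul iff $B\to\kk$ is a Koszul surjection.
\end{rem}

Parts (b) and (c) below are variants of results on local rings due to Dress
and Kr\"amer~\cite{DK} and to Herzog~\cite{Her}.

\begin{thm}{Proposition 2}
\begin{enumerate}
\item[(a)] A composition of Koszul surjections is a Koszul surjection.
\item[(b)] If $B_1\to E$ and $B_2\to E$ are Koszul surjections, then so are
both projections $B_1\times_EB_2\to B_i$.
\item[(c)] Let $B$ be skew-commutative and Koszul.
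If a homomorphism $B\to E$ has a section which is a homomorphism of graded
algebras, then it is a Koszul surjection.
\end{enumerate}
\end{thm}

\pr
Part (a) is Lemma~1 with $a=0$.

(b) Put $B=B_1\times_EB_2$.
We show by induction on $n$ that $\Tor^B(\kk,B_1)$ and $\Tor^B(\kk,B_2)$ are
diagonal in internal degrees $\le n$; the case $n=0$ is clear.
The kernel of $B\to B_1$ is $I=\ker(B_2\to E)$, and $B$ acts on it
through~$B_2$.
The space $\Tor^{B_2}_{ij}(\kk,I)=\Tor^{B_2}_{i+1,j}(\kk,E)$ vanishes for
$j\ne i+1$.
By Lemma~1 and the induction hypothesis for $B\to B_2$, the space
$\Tor^B_{i+1,j}(\kk,B_1)=\Tor^B_{ij}(\kk,I)$ vanishes for $j\ne i+1$,
$\,j\le n$.
The other projection is treated symmetrically.

(c) Let $P\to E$ and $P'\to\kk$ be minimal free resolutions over~$B$.
Since $B$ is skew-commutative,
$$
P'\otimes_BE\longleftarrow P'\otimes_BP\longrightarrow\kk\otimes_BP
$$
are quasi-isomorphisms of complexes of $B$-modules.
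Restrict them to $E$ along the section.
On the left we get a complex of free $E$-modules, and on the right a complex
of trivial modules with zero differential.
The derived tensor product with $\kk$ over $E$ now gives an isomorphism of
bigraded spaces
$$
\Tor^B(\kk,\kk)\simeq\Tor^E(\kk,\kk)\otimes\Tor^B(\kk,E).
$$
The left side is diagonal, hence so is $\Tor^B(\kk,E)$. \qed

\subsection{Algebras attached to graphs}
The next construction generalizes the quadratic monomial algebras of
Fr\"oberg~\cite{Fr}.

\begin{rem}{Definition 2.}
Let $\Gamma$ be a finite simple graph with a skew-commutative Koszul algebra
$S_v$ at each vertex~$v$.
Let $Z(\Gamma)$ be the quotient of the graded tensor product
$\bigotimes_vS_v$ by the relations $S_{v,+}S_{w,+}=0$ for distinct
non-adjacent $v$ and~$w$.
As a vector space,
$Z(\Gamma)=\bigoplus_\sigma\bigotimes_{v\in\sigma}S_{v,+}$, where $\sigma$
runs over the cliques of~$\Gamma$, including the empty one.
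\end{rem}

\begin{thm}{Proposition 3}
The algebra $Z(\Gamma)$ is Koszul.
For every induced subgraph $\Gamma'$, the projection
$Z(\Gamma)\to Z(\Gamma')$ is a Koszul surjection.
\end{thm}

\pr
The projection has an obvious section, so by Proposition~2(c) the second
assertion follows from the first.
We use induction on the number of vertices.
For a complete graph, apply the K\"unneth formula.
If $v$ and $w$ are not adjacent, every clique avoids one of them, whence
$$
Z(\Gamma)=Z(\Gamma-v)\times_{Z(\Gamma-v-w)}Z(\Gamma-w).
$$
It remains to apply Proposition~2(b) and~(a). \qed

\section{Cohomology of Nilpotent Coalgebras}

\subsection{The first main theorem}
Like the theorem of~\cite{PV}, Theorem~1 holds for arbitrary nilpotent
coalgebras.

\begin{thm}{Theorem}
Let $C$ be a nilpotent coalgebra whose cohomology $H=H^*(C)$ satisfies
\textup{(1)}, \textup{(2)} and \textup{(3$_s$)} for some $s\ge1$.
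Put $A=\q H$.
Then $\gr_NC\simeq A^!$, and the map $A\to H$ is bijective in degrees
$\le s+2$ and injective in degree $s+3$.
\end{thm}

\pr
We follow the argument of~\cite{PV}, keeping track of what it uses.
In the spectral sequence (C), all differentials vanish on the diagonal, and
$E_\infty^{n,n}$ is a subspace of~$H^n$.
Since $E_1^{1,j}=0$ for $j>1$, we have $E_1^{1,1}=H^1$ and
$E_1^{2,2}=E_\infty^{2,2}$.
By (B), it follows that $\bigoplus E_1^{n,n}=A$ and $\q\gr_NC=A^!$.
The space $E_\infty^{n,n}$ is the image of $A_n$ in~$H^n$.
Thus (1) says that $E_\infty^{2,j}=0$ for $j>2$, and (2) says that no nonzero
differential arrives at the place $(3,3)$.

Let $n>2$, and suppose that $E_1^{2,j}=0$ for $2<j<n$.
By (A), the coalgebras $\gr_NC$ and $A^!$ agree in degrees $<n$.
Proposition~1 and (3$_1$) give $E_1^{3,j}=H^{3,j}(A^!)=0$ for $3<j<n$.
So no nonzero differential leaves the place $(2,n)$, and none arrives there.
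Hence $E_1^{2,n}=E_\infty^{2,n}=0$.
By induction and (A), we obtain $\gr_NC=A^!$.

Now Proposition~1 and (3$_s$) show that $E_1^{ij}=0$ for $i\le s+2$, $\,j>i$.
Consequently all differentials starting in cohomological degree $\le s+2$
vanish.
This gives $H^i=A_i$ for $i\le s+2$ and $E_\infty^{s+3,s+3}=A_{s+3}$. \qed

\begin{thm}{Corollary}
Suppose that $H^i(C)=0$ for $i>d$, where $d\ge3$, and that \textup{(1)},
\textup{(2)} and \textup{(3$_{d-2}$)} hold.
Then $H^*(C)$ is Koszul.
\end{thm}

\pr
The theorem gives $A_i=H^i$ for $i\le d$ and $A_{d+1}=0$, so $A=H$.
Suppose that $H^{d+1}(A^!)\ne0$, and let $j$ be its lowest internal degree.
The minimal resolution shows that $H^{d+2}(A^!)$ lives in degrees $>j$.
Hence $E_1^{d+1,j}$ survives to $E_\infty$, which is impossible.
So $H^i(A^!)=0$ for $i>d$, all of $H^*(A^!)$ is diagonal, and Proposition~1
applies. \qed

\subsection{Sharpness}
For any quadratic algebra $A$, the coalgebra $C=A^!$ satisfies (1) and (2),
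and $\q H^*(C)=A$.
By Proposition~1, the map $A\to H^*(C)$ is surjective in degrees $\le s+2$
only if (3$_s$) holds.
So (3$_s$) is the weakest condition on $\q H$ that gives the conclusion for
all nilpotent coalgebras.

The last assertion of Theorem~1 is proved by the pro-$l$ versions of the
groups of Stallings and Bieri~\cite{Bie}.

\begin{rem}{Example:}
Put $n=s+3$, and let $\Phi$ be the free pro-$l$-group on $x$ and~$y$.
Let $\chi\colon\Phi^n\to\Z_l$ send each copy of $x$ to $1$ and each copy of
$y$ to~$0$, and put $G=\ker\chi$.
Write $\Lambda=\F_l[[\Z_l]]=\F_l[[T]]$.
The homology $H_*(G,\F_l)=H_*(\Phi^n,\Lambda)$ is computed by the $n$-th
tensor power over $\Lambda$ of the complex
$(\Lambda\xrightarrow{T}\Lambda)\oplus\Lambda[1]$.
This power is the sum of $\Lambda[n]$ and a complex on which $T$ is homotopic
to zero.
So $H_n(G,\F_l)$ is infinite, while $T$ annihilates $H_i(G,\F_l)$ for $i<n$.

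Consider the exact sequences
$$
0\to H^{i-1}(G)_{\Z_l}\to H^i(\Phi^n)\to H^i(G)^{\Z_l}\to0.
$$
They show that restriction to $G$ is surjective for $i<n$, and then that its
kernel is $\chi\cdot H^{i-1}(\Phi^n)$ for $i\le n$.
For $i>n$ one has $H^i(\Phi^n)=0$.
Hence $H^1(G)$ generates the quadratic algebra $A=H^*(\Phi^n)/(\chi)$, and
$H^i(G)=A_i$ for $i<n$.
In particular, $G$ is finitely presented and satisfies (1) and~(2).

To check (3$_s$), repeat the calculation with the free graded Lie algebra on
$x,y$ in place of $\Phi$, and with $\Lambda=\F_l[T]$.
For the kernel $\mathfrak h$ of $\chi$, we find that $H^1(\mathfrak h)$
generates the same algebra $A$, and that $H^i(\mathfrak h)=A_i$ lies in
internal degree $i$ for $i<n$.
By (A) and (B), the graded dual of $U(\mathfrak h)$ is $A^!$.
Proposition~1 now gives (3$_s$).
This completes the proof of Theorem~1.
\end{rem}

\section{Cohomology of Curves over Henselian Fields}

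In this section $\kk=\F_l$.
All other fields, including residue fields, have characteristic different
from $l$ and contain a primitive $l$-th root of unity.

\subsection{Good fields}
Write $A(K)=H^*(G_K,\F_l)$.
Let $(a)\in A_1(K)$ be the Kummer class of $a\in K^*$, and put $\e=(-1)$.
We use the following standard facts~\cite{Ser}.
One has $(a)^2=\e\cdot(a)$.
One has $(a)(b)=0$ iff $b$ is a norm from $K(\sqrt[l]a)$.
For a henselian discretely valued field $K$ with residue field $k$ and
uniformizer $\pi$,
\begin{equation}\label{hens}
A(K)=A(k)\oplus A(k)\cdot(\pi)
\end{equation}
is a free $A(k)$-module of rank two.
The filtration by the degree in $(\pi)$ has as associated graded algebra the
tensor product of $A(k)$ with an exterior algebra on one generator.
So $A(K)$ is Koszul if $A(k)$ is.

Our induction needs a property slightly stronger than Koszulity.

\begin{rem}{Definition 3.}
A field $k$ is \emph{good} if
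\begin{enumerate}
\item[(i)] $A(k')$ is Koszul for every finite extension $k'/k$;
\item[(ii)] for every function field $L$ in one variable over $k$ and any
distinct places $v_1,\dots,v_r$ of $L/k$, $\,r\ge1$, the map
$$
A(L)\longrightarrow A(L_{v_1})\sqcap\dots\sqcap A(L_{v_r})
$$
is a Koszul surjection. Here $L_v$ denotes the henselization.
\end{enumerate}
By \eqref{hens} and Proposition~2, the algebras $A(L)$ are then Koszul.
\end{rem}

\begin{thm}{Lemma 2}
Let $\Sigma$ be a finite set of places of $L/k$, and let $v\in\Sigma$.
Let $W\subset A_1(L)$ be a finite-dimensional subspace whose image in
$A_1(L_v)$ has dimension at most $1$ and annihilates an element
$y\in A_1(L_v)$.
Then there is $\tilde y\in A_1(L)$ with $W\tilde y=0$ which restricts to $y$
at $v$ and to zero at the other places of\/~$\Sigma$.
\end{thm}

\pr
Let $M/L$ be the Kummer extension defined by~$W$.
The algebra $M\otimes_LL_v$ is a product of copies of a cyclic extension of
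degree $1$ or $l$, and $y$ is the class of a norm from this extension.
By weak approximation, and because $l$-th powers are open in each $L_w^*$,
there is $z\in M^*$ whose norm has class $y$ at $v$ and trivial class at the
other $w\in\Sigma$.
The projection formula shows that $W$ annihilates
$\tilde y=(N_{M/L}z)$. \qed

\begin{thm}{Proposition 4}
Finite, separably closed, and real closed fields are good.
\end{thm}

\pr
For a finite extension $k'$ of such a field, $A(k')$ is $\F_l[u]/(u^2)$,
$\F_l$ or $\F_2[u]$, with $u$ of degree~$1$.
This gives~(i).

The algebra $A(L)$ is Koszul.
For separably closed $k$ it vanishes in degrees $\ge2$.
For finite $k$ we use Positselski's theorem~\cite{Pos} that
$\KM(L)\otimes\F_l\simeq A(L)$ is Koszul for every global field~$L$.
For real closed $k$ we use the same statement for fields of virtual
cohomological dimension at most~$1$~\cite{PQ}.
By Proposition~2(c), it remains to construct a section of the map in~(ii).

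For $v\in\Sigma=\{v_1,\dots,v_r\}$, let $u_v$ span $A_1(k(v))$, and let $t_v$
be the class of a uniformizer.
Write $\e=c_vu_v$ in $A(L_v)$, with $c_v\in\F_l$.
As a skew-commutative algebra, the target in (ii) is generated by the $u_v$
and $t_v$ with the following relations:
\begin{itemize}
\item $u_v=0$ if $k(v)$ is separably closed, and $u_v^2=0$ if $k(v)$ is finite;
\item $t_v^2=c_vu_vt_v$;
\item generators belonging to different places have zero product.
\end{itemize}
We lift the generators to $A_1(L)$ one place at a time, using Lemma~2.
When we come to $v$, the lifts chosen earlier all vanish at~$v$.
If $k(v)$ is separably closed, put $\tilde u_v=0$.
Otherwise choose $\tilde u_v$ annihilated by the earlier lifts, and also by
$\e$ if $k(v)$ is finite.
The latter is possible because $\e u_v\in A_2(k(v))=0$, and it gives
$\tilde u_v^2=\e\tilde u_v=0$.
Next choose $\tilde t_v$ annihilated by the lifts from the earlier places and
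by $\e-c_v\tilde u_v$, which also vanishes at~$v$.
Then $\tilde t_v^2=\e\tilde t_v=c_v\tilde u_v\tilde t_v$.
So the lifts satisfy all the relations and define a section. \qed

\subsection{Regular models}
Let $R$ be an excellent henselian local domain with residue field~$k$.
We consider two cases together:
\begin{enumerate}
\item[(a)] $R$ is a discrete valuation ring with fraction field $F$, and $K$ is
a function field in one variable over~$F$;
\item[(b)] $R$ has dimension~$2$, and $K$ is its fraction field.
\end{enumerate}
In case (a), fix a finite set $\Sigma$ of places of $K/F$.
In case (b), put $\Sigma=\varnothing$.

By a \emph{model} we mean a pair $(X,D)$ as follows.
The scheme $X$ is regular, integral, two-dimensional and projective over $R$,
with function field~$K$.
Its reduced closed fiber $Y$ is a curve, necessarily connected.
The divisor $D\supset Y$ has strict normal crossings and contains the closures
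$H_v$ of the points $v\in\Sigma$.
Fix one model $X_0$.
By resolution of excellent surfaces~\cite{Lip} and embedded resolution of
curves on them, every nonempty open subset of $X_0$ contains $X\setminus D$
for some model obtained from $X_0$ by blowing up.

Call an integral curve on $X$ \emph{horizontal} if it is not contained
in~$Y$.
Such a curve is finite over the henselian ring $R$, hence local, so it meets
$Y$ in exactly one point.
Horizontal curves through different points of $Y$ are therefore disjoint.
Let $P\in Y$ be a closed point at which $D$ is regular.
Complete a local equation $x$ of $Y$ to a system of regular parameters $x,y$.
The closure of $\{y=0\}$ is a regular horizontal curve transversal to $Y$
at~$P$.

Adding one such curve if necessary, we may assume that $D$ is reducible.
We then blow up every singular point of $D$ once and replace $D$ by its reduced
preimage.
After this, the dual graph of $D$ has no multiple edges and no triangles.
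Moreover, the components of $Y$ met by the different $H_v$ are distinct and
pairwise disjoint.
We consider only models of this kind.

Now choose a transversal horizontal curve through \emph{every} closed point of
$Y$ at which $D$ is regular.
Let $U$ be obtained from $X\setminus D$ by removing all these curves.
It is a projective limit of open subschemes with affine transition maps.
Put $B=H^*_{\text{\'et}}(U,\F_l)$, so that there are homomorphisms
\begin{equation}\label{factor}
H^*_{\text{\'et}}(X\setminus D,\F_l)\longrightarrow B\longrightarrow A(K).
\end{equation}
We are going to show that $B$ is Koszul when $k$ is good.

\subsection{A Mayer--Vietoris sequence}
Exactly two removed curves pass through each closed point $P\in Y$.
Let $x$ and $y$ be their local equations, and put
$$
E_P=H^*_{\text{\'et}}\bigl(\Spec\cO^h_{X,P}[1/xy],\,\F_l\bigr).
$$
Let $C$ be either of the two curves, say $\{x=0\}$.
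Denote by $K_C$ the henselization of $K$ along $C$, and by $K_{C,P}$ the
fraction field of the henselization of $\cO^h_{X,P}$ at the prime $(x)$.
The residue field of $K_{C,P}$ is the henselization at $P$ of the function
field of~$C$.
We claim that restriction is an isomorphism
\begin{equation}\label{branch}
E_P\simeq A(K_{C,P}).
\end{equation}
By the Hochschild--Serre spectral sequence, it suffices to check this with the
strict henselization in place of $\cO^h_{X,P}$.
Then $1$, $(x)$, $(y)$, $(x)(y)$ is a basis of the left side by Gabber's
absolute purity theorem \cite[Section~8]{Fuj}, and of the right side
by~\eqref{hens}.
This proves the claim.
It follows from \eqref{hens} that $E_P$ is free over $A(k(P))$ on the same four
elements.

The sequence in the next proof is related to the Mayer--Vietoris sequence of
field patching~\cite{HHK}.
The purpose of our choice of $U$ is that the nonsingular points of $Y$
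contribute nothing to it.

\begin{thm}{Proposition 5}
Let $B'\subset\prod_{C\subset Y}A(K_C)$ be the algebra of tuples whose two
images in $E_P$ agree at each singular point $P$ of\/~$Y$.
Then $B\simeq B'\sqcap(\F_l\oplus V)$, where $V$ is a vector space placed in
degree~$1$ and the projection to $B'$ is the restriction map.
\end{thm}

\pr
Let $j\colon U\to X$ and $i\colon Y\to X$ be the natural maps, and put
$\Psi=i^*Rj_*\F_l$.
By proper base change \cite[Expos\'e XII]{SGA}, $B=H^*(Y,\Psi)$.
Let $g$ be the inclusion of the generic points into $Y$, and consider the map
$\Psi\to Rg_*g^*\Psi$.

For any point $z\in Y$ one has
$H^*(z,\Psi)=H^*(U\times_X\Spec\cO^h_{X,z},\F_l)$, and similarly for separable
algebraic extensions of $k(z)$.
Hence $H^*(Y,Rg_*g^*\Psi)=\prod_CA(K_C)$.
At a closed point $P$, our map induces on cohomology the map
$$
E_P\longrightarrow\prod_{P\in C\subset Y}A(K_{C,P}),
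$$
and on geometric stalks the analogous map for the strict henselization.
By \eqref{branch}, its cone is supported at the singular points of~$Y$, and has
cohomology $(E_P\oplus E_P)/E_P$ at such a point.
We get an exact sequence
$$
\dotsb\to B_n\to\bigoplus_{C\subset Y}A_n(K_C)\xrightarrow{\ \delta_n\ }
\bigoplus_{P\in\operatorname{Sing}Y}E_{P,n}\to B_{n+1}\to\dotsb,
$$
where $\delta_n$ is the difference of the two restrictions.

Let us check that $\delta_n$ is surjective for $n\ge1$.
Let $P$ lie on the components $C=\{x=0\}$ and $C'=\{y=0\}$ of~$Y$.
We need the proposition only for good $k$, and assume this from now on.
By (ii), every element of positive degree in $A(k(C)_P)$ comes from an element
of $A(k(C))$ vanishing at the other singular points of $Y$ on~$C$.
Choose $x\in K$.
By \eqref{hens}, the image of $\delta$ contains all elements
$\alpha+\beta\cdot(x)$ of $E_P$ with $\alpha,\beta\in A(k(C)_P)_+$.
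The remaining element $(x)$ is obtained in the same way from~$C'$.

Thus $B\to B'$ is surjective, and its kernel $V=\operatorname{coker}\delta_0$
is an ideal concentrated in degree~$1$.
Hence $VB_+=0$, and a complement to $V$ in $B_1$ gives the required
decomposition. \qed

\subsection{Gluing}
We keep the assumption that $k$ is good.

\begin{thm}{Proposition 6}
The algebra $B$ is Koszul.
If $\Sigma=\{v_1,\dots,v_r\}$, then the map
$B\to A(K_{v_1})\sqcap\dots\sqcap A(K_{v_r})$ is a Koszul surjection.
\end{thm}

\pr
Let $\cP\subset Y$ be the finite set of singular points of~$D$.
Each component $C$ of $D$ contains a point of $\cP$, and a horizontal component
contains exactly one.
Line bundles on a semilocal scheme are trivial, so there is $\pi_C\in K^*$
which is a local equation of $C$ at all points of $\cP\cap C$.
Let $e_C\in\prod_{P\in\cP}E_P$ have components $(\pi_C)$ for $P\in C$ and $0$
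for $P\notin C$.

For $C\subset Y$, let $Z_C$ be the image of $A(K_C)$ in
$\prod_{P\in\cP\cap C}E_P$.
Let $S_C$ be the fiber product over $\F_l$ of the algebras $A(k(C)_P)$, where
$P\in\cP\cap C$.
By (ii), the map $A(k(C))\to S_C$ is a Koszul surjection.
By \eqref{hens} and \eqref{branch},
$$
Z_C=S_C\oplus S_Ce_C=A(K_C)\otimes_{A(k(C))}S_C .
$$
Since $A(K_C)$ is free over $A(k(C))$, we conclude that
\begin{equation}\label{first}
A(K_C)\to Z_C\quad\text{is a Koszul surjection.}
\end{equation}
The subalgebra $Z_C$ is cut out of the product by two conditions.
In degree $0$, all the components are equal.
In degree $1$, all the coefficients of $(\pi_C)$ are equal.
In higher degrees there is no condition.

Let $Z\subset\prod_{P\in\cP}E_P$ consist of the tuples whose part indexed by
$\cP\cap C$ lies in $Z_C$ for every $C\subset Y$.
Since $Y$ is connected, the description just given shows that $Z$ is the direct
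sum of $\F_l$, of the lines $\F_le_C$ for all components $C$ of $D$, and of the
spaces
\begin{equation}\label{pieces}
A(k(P))_+,\quad A(k(P))_+e_C,\quad A(k(P))_+e_{C'},\quad A(k(P))e_Ce_{C'}
\end{equation}
for all points $P=C\cap C'$ of~$\cP$.

Filter all these algebras by the degree in the elements~$e_C$.
As $e_C^2=\e e_C$, the square of $e_C$ vanishes in $\gr Z$.
Let $\Gamma$ be the graph whose vertices are the components of $D$ and the
points of~$\cP$.
Join two components if they meet, and join each point to the two components
through it.
Put the algebra $A(k(P))$, which is Koszul by (i), at the vertex $P$, and the
exterior algebra on $e_C$ at the vertex~$C$.
The dual graph of $D$ has no multiple edges or triangles, so the cliques of
$\Gamma$ are the subsets of the triples $\{P,C,C'\}$ with $P=C\cap C'$.
Comparing with \eqref{pieces}, we find that $\gr Z=Z(\Gamma)$.
In the same way, $\gr Z\to\gr Z_C$ is the projection to the algebra of the
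subgraph induced on $C$ and its neighbors.
By Proposition~3 and the remark on filtrations in Section~1.2,
\begin{equation}\label{second}
Z\ \text{is Koszul, and}\ Z\to Z_C\ \text{is a Koszul surjection.}
\end{equation}

Let $C_1,\dots,C_m$ be the components of~$Y$.
Define
$$
B^{(0)}=Z,\qquad B^{(a)}=B^{(a-1)}\times_{Z_{C_a}}A(K_{C_a}),
$$
so that $B^{(m)}=B'$.
Suppose that $B^{(a-1)}\to Z$ is a Koszul surjection.
Then so is $B^{(a-1)}\to Z_{C_a}$, by \eqref{second}.
Proposition~2(b) and \eqref{first} show that $B^{(a)}\to B^{(a-1)}$ is one too.
By induction, $B'\to Z$ is a Koszul surjection, and $B'$ is Koszul.
The algebra $\F_l\oplus V$ is Koszul as well, so Propositions~5 and~2(b) show
that $B\to B'$ is a Koszul surjection.
Therefore $B\to Z$ is a Koszul surjection, and $B$ is Koszul.

For $v\in\Sigma$, let $P_v=H_v\cap Y$.
The curve $H_v$ is already henselian, so $K_{H_v,P_v}=K_v$, and
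\eqref{branch} identifies $A(K_v)$ with $E_{P_v}$.
Hence the map in the statement is the composition
$$
B\to Z\to E_{P_{v_1}}\sqcap\dots\sqcap E_{P_{v_r}}.
$$
By the choice of the model, the triangles of $\Gamma$ containing the different
$P_v$ are disjoint, and no edge joins two of them.
So the associated graded of the second map is the projection to the algebra of
an induced subgraph, and Proposition~3 applies again. \qed

\begin{thm}{Proposition 7}
Let $k$ be good.
In case \textup{(a)}, the field $F$ is good.
In case \textup{(b)}, the algebra $A(K)$ is Koszul.
\end{thm}

\pr
Let $E$ be the fiber product over $\F_l$ of the algebras $A(K_v)$,
$v\in\Sigma$, with $E=\F_l$ if $\Sigma$ is empty.
The algebra $A(K)$ is the inductive limit of the cohomology algebras of the
nonempty open subsets of~$X_0$.
So each element of $\Tor^{A(K)}_{ij}(\F_l,E)$ comes from some $X\setminus D$.
By \eqref{factor}, it comes from $\Tor^B_{ij}(\F_l,E)$ for the corresponding
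algebra~$B$.
By Proposition~6, this space vanishes for $i\ne j$, and $B\to E$ is surjective.
Thus $A(K)\to E$ is a Koszul surjection.

This settles case (b) and proves (ii) for $F$ in case~(a).
A finite extension of $F$ is henselian and discretely valued, with residue
field finite over $k$, so (i) follows from~\eqref{hens}. \qed

\subsection{The second main theorem}
It remains to deduce Theorem~2.

\smallskip
\pr
A finite extension of a tame higher local field is again such a field.
The normalization of a two-dimensional excellent henselian local domain in a
finite extension of its fraction field is again such a domain, and its residue
field is finite over the original one.
We may therefore assume that $F$, and in case (b) the domain, contains the root
of unity.
By Propositions~4 and~7 and induction on $d$, the field $F$ and its finite
extensions are good.

In case (a), the field $K$ is a filtered union of finite extensions of $F$ or
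of function fields in one variable over~$F$.
In case (b), it is a filtered union of fraction fields of two-dimensional
excellent henselian local domains with good residue fields.
By Definition~3 and Proposition~7, all these fields have Koszul cohomology.
Passing to the limit, we see that $A(K)$ is Koszul.

The norm residue theorem~\cite{Voe} identifies $A(K)$ with
$\KM(K)\otimes\F_l$, and as a consequence with $H^*(G,\F_l)$.
The assertion about $\gr_N\F_l(G)$ now follows from Theorem~1. \qed

\begin{thebibliography}{99}

\bibitem{Bie}
R.~Bieri. Homological dimension of discrete groups.
Queen Mary College Math. Notes, London, 1976.

\bibitem{DK}
A.~Dress, H.~Kr\"amer. Bettireihen von Faserprodukten lokaler Ringe.
\textit{Math. Ann.} \textbf{215}, p.~79--82, 1975.

\bibitem{Feu}
J.~Feuerpfeil. On the Bogomolov--Positselski conjecture.
Preprint arXiv:2503.09264, 2025.

\bibitem{Fr}
R.~Fr\"oberg. Determination of a class of Poincar\'e series.
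\textit{Math. Scand.} \textbf{37}, p.~29--39, 1975.

\bibitem{Fuj}
K.~Fujiwara. A proof of the absolute purity conjecture (after Gabber).
\textit{Adv. Stud. Pure Math.} \textbf{36}, p.~153--183, 2002.

\bibitem{HHK}
D.~Harbater, J.~Hartmann, D.~Krashen.
Local-global principles for Galois cohomology.
\textit{Comment. Math. Helv.} \textbf{89}, p.~215--253, 2014.

\bibitem{Her}
J.~Herzog. Algebra retracts and Poincar\'e-series.
\textit{Manuscripta Math.} \textbf{21}, p.~307--314, 1977.

\bibitem{Lip}
J.~Lipman. Desingularization of two-dimensional schemes.
\textit{Ann. of Math.} \textbf{107}, p.~151--207, 1978.

\bibitem{MPQT}
J.~Min\'a\v c, F.~W.~Pasini, C.~Quadrelli, N.~D.~T\^an.
Koszul algebras and quadratic duals in Galois cohomology.
\textit{Adv. Math.} \textbf{380}, 107569, 2021.

\bibitem{PQ}
A.~P\'al, G.~Quick. Real projective groups are formal.
\textit{Math. Ann.} \textbf{392}, 2025.

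\bibitem{PP}
A.~Polishchuk, L.~Positselski. Quadratic algebras.
\textit{University Lecture Series} \textbf{37}, AMS, 2005.

\bibitem{Pos}
L.~Positselski. Galois cohomology of a number field is Koszul.
\textit{J. Number Theory} \textbf{145}, p.~126--152, 2014.

\bibitem{PV}
L.~Positselski, A.~Vishik. Koszul duality and Galois cohomology.
\textit{Math. Res. Lett.} \textbf{2}, p.~771--781, 1995;
alg-geom/9507010.

\bibitem{Pst}
P.~Pstr\k{a}gowski. The Elementary Type Conjecture is true.
Preprint arXiv:2612.34634, 2026.

\bibitem{Ser}
J.-P.~Serre. Local fields, Springer, 1979, Chapter XIV;
Galois cohomology, Springer, 1997, Appendix to Chapter II.

\bibitem{SGA}
M.~Artin, A.~Grothendieck, J.-L.~Verdier.
Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA~4), tome~3.
\textit{Lecture Notes in Math.} \textbf{305}, 1973.

\bibitem{Voe}
V.~Voevodsky. On motivic cohomology with $\Z/l$-coefficients.
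\textit{Ann. of Math.} \textbf{174}, p.~401--438, 2011.

\end{thebibliography}
\end{document}
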